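\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite,hyperref}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathfrak A}
\newcommand{\hh}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\dd}{\mathfrak d}
\newcommand{\mO}{\mathcal O}
\newcommand{\mU}{\mathcal U}
\newcommand{\mL}{\mathcal L}
\newcommand{\mF}{\mathcal F}
\newcommand{\mV}{\mathcal V}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\id}{\mathrm{id}}
\newcommand{\BN}{\mathrm{BN}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
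\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}
\title{Lightcone normal infravacua for massless free fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct irreducible positive energy representations of the massless scalar field and of the free electromagnetic field which absorb all soft photon clouds of Bloch-Nordsieck type and are normal on every future and every past lightcone. They arise from a twisted boundary condition at infinite retarded time. No other smooth cloud with the usual infrared singularity can be absorbed by a lightcone normal representation, whereas a single locally normal representation absorbs them all. These results yield new elements of relative normalizers.
\end{abstract}

\section{Introduction}

A charged particle which changes its velocity emits a cloud of soft photons, and different clouds give disjoint representations of the algebra of observables. Algebraic QFT offers two ways of ignoring these differences. One can immerse the system in a background radiation, called an \emph{infravacuum}, which is so strong at low frequencies that adding a cloud does not change the sector. The standard example is due to Kraus, Polley and Reents (KPR) \cite{Re74,KPR77,Ku98}, and it underlies the relative normalizers of \cite{CD18}. Alternatively, following Buchholz and Roberts \cite{BR14}, one can restrict all observations to a future lightcone. The two approaches can be combined only if there are infravacua which are \emph{lightcone normal}, that is, normal with respect to the vacuum on the algebra of a lightcone.

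Biadasiewicz and Dybalski \cite{BD21} proved that a KPR representation of the massless scalar field is \emph{locally} normal and deduced that it defines an element of a relative normalizer. They left lightcone normality of infravacua as an open question. Lightcone normal representations are known in other situations, notably for coherent states \cite{CD20,BCRV25}, but a coherent representation does not absorb clouds. The work closest to ours is \cite{BD24}, which studies a family of states $\omega_r$ interpolating between the vacuum and a KPR state. For $r>0$ the Bloch-Nordsieck $S$-matrix exists and lightcone normality fails, for $r<0$ the opposite is true, and for $r=0$ both fail. This is described there as an incompatibility of the two properties. We know of no earlier representation which has both.

In this paper we answer the question for all clouds whose wave functions behave like $|k|^{-3/2}f(\hat k)$ at small momenta, with $f$ smooth and complex. The Bloch-Nordsieck clouds have imaginary $f$. For the scalar and for the electromagnetic field we prove the following (see Theorem~\ref{main}):
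\begin{enumerate}
\item[(a)] There is an irreducible positive energy representation which absorbs all clouds with imaginary $f$ and is normal on all future and all past lightcones. In particular, the Bloch-Nordsieck $S$-matrix exists in a lightcone normal representation.
\item[(b)] A representation which is normal on even one lightcone absorbs no cloud with $\re f\neq0$.
\item[(c)] There is an irreducible, locally normal, positive energy representation which absorbs the clouds for all complex $f$.
\end{enumerate}
The clouds considered in \cite{BD21} have real, even $f$. Thus (c) strengthens the conclusion of the main theorem of that paper, and (b) shows that the change of clouds in (a) is unavoidable. The representations in (a) and (c) are not of the KPR form.

The main result is (a). We describe the field by its radiation profile, a function of the retarded time $u$, as in \cite{As81,He98}. Future and past lightcones then correspond to half-lines, and a Bloch-Nordsieck cloud is a profile with different limits at $u=\pm\infty$. The vacuum is obtained by gluing the two ends of the $u$-axis together, and a step at the gluing point has infinite norm. We glue them with a small rotation instead. Then a step has finite norm, while a half-line, which contains only one of the two ends, hardly notices the change. Twisted oscillators of this kind, and their insensitivity to charge, are familiar from orbifold models \cite{DFMS87}, and twisted sectors of chiral theories are known to be normal on half-lines, see e.g.\ \cite{KLX05}. What we add is their use as infravacua in four dimensions, with estimates which can be summed over all angular momenta. In contrast to the direct integrals of coherent representations in \cite{He98,PSW22}, the result is irreducible. As in \cite{BD21}, normality is derived from the Araki-Yamagami theorem \cite{AY82}. Part (b) adapts the scaling argument of \cite{CD20}, and (c) combines the KPR squeezing with two shear transformations.

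Section~\ref{sec-norm} recalls relative normalizers and fixes the terminology. Section~\ref{sec-maps} introduces the fields, the clouds and a class of symplectic maps. In Section~\ref{sec-AY} we show that these maps give locally normal representations of positive energy. The twisted maps are constructed in Section~\ref{sec-twist}. Section~\ref{sec-rest} treats the remaining clouds and ends with the main theorem. Some estimates are deferred to the Appendix.

\section{Relative normalizers and lightcone normality}\label{sec-norm}

Let $\mO\mapsto\A(\mO)$ be a local net of infinite dimensional von Neumann algebras, indexed by the open bounded subsets of $\R^4$, and let $\A$ be its global $C^*$-algebra. We assume that the net has the split property and that the defining vacuum representation $\pi_\id$ is irreducible and acts on a separable Hilbert space. For an unbounded open region $\mU$ let $\A(\mU)$ be the von Neumann algebra generated by the $\A(\mO)$, $\mO\subset\mU$. By a lightcone we mean a translate of the open future cone $V_+$ or of the open past cone $V_-$.

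A representation $\pi$ of $\A$ is \textbf{normal on $\mU$} if some $\sigma$-weakly continuous representation of $\A(\mU)$ agrees with $\pi$ on all $\A(\mO)$ with $\mO\subset\mU$. It is \textbf{locally normal} if it is normal on all bounded regions. Normality on all future lightcones implies local normality. We say that $\pi$ has \textbf{positive energy} if the translations are implemented in $\pi$ by a continuous unitary group with spectrum in $\overline{V}_+$.

Let $G:=\mathrm{Aut}(\A)$, and let $R:=\{g\in G\,|\,\pi_\id\circ g\simeq\pi_\id\}$ be the stabilizer of the vacuum sector, where $\simeq$ is unitary equivalence. We say that $\pi$ \textbf{absorbs} $s\in G$ if $\pi\circ s\simeq\pi$. It has the \textbf{infravacuum property} w.r.t.\ a subgroup $S\subset G$ if it absorbs all elements of $S$. The relative normalizer of \cite{CD18} is
\begin{equation}
N_G(R,S):=\{\,g\in G\,|\,gSg^{-1}\subset R\,\}.
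\end{equation}
The link between these notions was observed in \cite[Section 2]{BD21} and rests on a result of Takesaki \cite[Corollary 13]{Ta70}.

\begin{theorem}[\cite{Ta70,BD21}]\label{takesaki}
Let $\pi$ be an irreducible, locally normal representation of $\A$ on a separable Hilbert space. Then $\pi\simeq\pi_\id\circ\alpha$ for some $\alpha\in G$. If $\pi$ has the infravacuum property w.r.t.\ $S$, then $\alpha\in N_G(R,S)$.
\end{theorem}

\section{Symplectic maps and soft photon clouds}\label{sec-maps}

We treat both fields at once. Let $\kk$ be the real Hilbert space of square-integrable real functions on $S^2$ (scalar field) or of square-integrable real tangent vector fields on $S^2$ (electromagnetic field). We fix an orthonormal basis $\{Y\}$ of $\kk$ consisting of real spherical harmonics, respectively vector spherical harmonics. At most $2(2\ell+1)$ of them have degree $\ell$, and the coefficients of a smooth $f$ decay faster than any power of $\ell$. Writing $k=p\hat k$, $p=|k|$, the single-particle space is
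\[
\hh:=L^2(\R_+,p^2dp)\otimes\kk_\C,\qquad \sigma(\psi,\psi'):=\im\langle\psi,\psi'\rangle .
\]
Scalar products are antilinear in the first argument, real scalar products are denoted $(\cdot,\cdot)$, and $\mu$ is the multiplication by $|k|$. On the Fock space $\mF$ over $\hh$ we set
\[
\Phi(\psi):=\tfrac1{\sqrt2}(a^*(\psi)+a(\psi)),\qquad W(\psi):=\e^{\ii\Phi(\psi)}.
\]
Then $W(\xi)W(\psi)W(\xi)^*=\e^{-\ii\sigma(\xi,\psi)}W(\psi)$, and the vacuum expectation value of $W(\psi)$ is $\e^{-\|\psi\|^2/4}$. The same symbols will be used for other single-particle spaces.

For a real test function $g$ on $\R^4$ put $\tilde g(k):=(2\pi)^{-3/2}\int\e^{\ii(|k|t-k\cdot x)}g(t,x)\,dt\,dx$. The wave functions of the smeared fields are, in the two cases,
\begin{equation}
\psi_g:=\mu^{-1/2}\tilde g,\qquad
\psi_g:=-\ii\mu^{1/2}\big(P_{\hat k}\tilde g_{\rm e}+\hat k\times\tilde g_{\rm b}\big).
\end{equation}
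In the second formula $g=(g_{\rm e},g_{\rm b})$ is a pair of $\R^3$-valued test functions and $P_{\hat k}$ is the transverse projection. Let $\mL(\mU)$ be the real space of all $\psi_g$ with $g$ compactly supported in $\mU$, let $\mL:=\mL(\R^4)$, and let $\A(\mO):=W(\mL(\mO))''$. These nets satisfy the assumptions of Section~\ref{sec-norm}. For the split property see \cite{BW86,BJ87,LMPR19}.

Our basic space is the domain $\dd$ of $\mu^{-1/2}$, with the norm $(\|\psi\|^2+\|\mu^{-1/2}\psi\|^2)^{1/2}$. The \textbf{profile} of $\psi\in\dd$ is the function $F\in L^2(\R;\kk)$ determined by
\begin{equation}
\psi(p\hat k)=\sqrt2\,p^{-1/2}\hat F(p)(\hat k),\quad p>0,\qquad
\hat F(p):=(2\pi)^{-1/2}\int\e^{\ii pu}F(u)\,du .
\end{equation}
This identifies $\dd$, as a real space, with $H^{1/2}(\R;\kk)$. By the Plancherel theorem,
\begin{equation}\label{profile}
\|\mu^{-1/2}\psi\|=\|F\|_2,\quad
\|\psi\|^2=\int_\R|p|\,\|\hat F(p)\|^2dp,\quad
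\sigma(\psi_1,\psi_2)=\int(F_1,\partial_uF_2)\,du,
\end{equation}
the last formula for smooth, compactly supported profiles. With $c_0:=(2\sqrt2\pi)^{-1}$, the profile $F_g(u)(\hat k)$ of $\psi_g$ equals, in the two cases,
\begin{equation}\label{radon}
c_0\int g(u+\hat k\cdot x,x)\,dx,\qquad
c_0\,\partial_u\int(P_{\hat k}g_{\rm e}+\hat k\times g_{\rm b})(u+\hat k\cdot x,x)\,dx .
\end{equation}
Hence $F_g\in C_c^\infty(\R;\kk)$. If $g$ is supported in $V_++(t,x)$, then $F_g$ is supported in the half-line $u>t-|x|$. If $g$ is supported in $V_-+(t,x)$, then $F_g$ is supported in $u<t+|x|$. By Lemma~\ref{basic}, $\mL$ is dense in $\dd$, and for every bounded $\mO$
\begin{equation}\label{poincare}
\|\mu^{-1/2}\psi\|\le C_\mO\|\psi\|,\qquad\psi\in\mL(\mO).
\end{equation}

Now fix $\kappa>0$, let $\chi$ be the characteristic function of $[0,\kappa]$, and define the spaces of \textbf{clouds}
\begin{equation}
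\begin{aligned}
\mV&:=\{\,v_f+w\,|\,f\in\kk_\C\text{ smooth},\ w\in\dd\,\},\qquad v_f:=\mu^{-3/2}\chi(\mu)f(\hat k),\\
\mV_\BN&:=\{\,v_f+w\in\mV\,|\,\re f=0\,\}.
\end{aligned}
\end{equation}
Since $\mu^{1/2}v_f\in\hh$, the functional $\sigma(v,\cdot)$ is continuous on $\dd$ for each $v\in\mV$. By (\ref{poincare}) it agrees on $\mL(\mO)$ with $\sigma(v_\mO,\cdot)$ for some $v_\mO\in\hh$. Therefore
\begin{equation}
\alpha_v(W(\psi)):=\e^{-\ii\sigma(v,\psi)}W(\psi),\qquad\psi\in\mL,
\end{equation}
extends to an automorphism of $\A$ which is normal on each $\A(\mO)$. We obtain two groups
\begin{equation}
S:=\{\alpha_v\,|\,v\in\mV\},\qquad S_\BN:=\{\alpha_v\,|\,v\in\mV_\BN\}.
\end{equation}
The vacuum representation does not absorb $\alpha_{v_f}$ for $f\neq0$ \cite{Ro70}. The group considered in \cite{BD21} is the subgroup of $S$ given by $w=0$ and real, even $f$. The space $\mV_\BN$ contains the functions
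\begin{equation}\label{BN}
\ii\,\tilde\jmath_0(k)\,|k|^{-3/2}(1-\hat k\cdot\mathrm v)^{-1},\qquad|\mathrm v|<1,
\end{equation}
where $\tilde\jmath_0$ is the Fourier transform of a smooth, compactly supported, spherically symmetric charge density. It also contains their electromagnetic counterparts, which have an additional factor $P_{\hat k}\mathrm v$. A Bloch-Nordsieck $S$-matrix is a unitary implementing $\alpha_v$, where $v$ is a difference of two such functions \cite[Section 1.2]{BD24}.

A quadratic form $r$ on a real pre-Hilbert space is called \emph{trace class} if $r(x)=(x,Kx)$ for a symmetric trace class operator $K$ on the completion. We then write $\|r\|_1:=\|K\|_1$. We will use two elementary facts. The product of two real functionals $\lambda,\lambda'$ has trace norm at most $\|\lambda\|\|\lambda'\|$. Composing $r$ with a bounded map $B$ gives a form of trace norm at most $\|B\|^2\|r\|_1$.

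\begin{definition}\label{fe}
Let $\hh_T$ be a separable complex Hilbert space and let $T:\dd\to\hh_T$ be a real-linear map with dense range which preserves $\sigma$. We say that $T$ has \textbf{finite energy} if the form
\begin{equation}
r_T(\psi):=\|T\psi\|^2-\|\psi\|^2
\end{equation}
is trace class with respect to the norm $\|\mu^{-1/2}\psi\|=\|F\|_2$.
\end{definition}

Such a map is continuous on $\dd$. Conversely, a map which has the listed properties on a dense subspace of $\dd$ extends by continuity to a finite energy map.

\section{Normality and positive energy of quasi-free representations}\label{sec-AY}

The following criterion will be applied to all our examples. The principle that bounded energy leads to local normality and to the spectrum condition is well known, cf.\ \cite{KPR77,BDo84,Ku98}. We include a proof adapted to Definition~\ref{fe}.

\begin{theorem}\label{criterion}
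Let $T$ be a finite energy map. Then $\pi_T(W(\psi)):=W(T\psi)$, $\psi\in\mL$, extends to an irreducible, locally normal, positive energy representation of $\A$ on the Fock space over $\hh_T$. It absorbs $\alpha_v$, $v\in\mV$, provided that
\begin{equation}\label{absorb}
|\sigma(v,\psi)|\le C_v\|T\psi\|
\end{equation}
for all $\psi$ in a dense subspace of $\dd$.
\end{theorem}

We need two known results. The first is the sufficiency part of the Araki-Yamagami theorem, which allows for degenerate symplectic forms.

\begin{theorem}[\cite{AY82}]\label{AY}
Let $L\subset\hh$ be a real subspace and let $T$ be a real-linear map from $L$ to a complex Hilbert space which preserves $\sigma$. Suppose that
\begin{enumerate}
\item $\|T\psi\|\ge c\|\psi\|$ on $L$ for some $c>0$,
\item the form $\|T\psi\|^2-\|\psi\|^2$ is trace class on $(L,\|\cdot\|)$.
\end{enumerate}
Then $W(\psi)\mapsto W(T\psi)$ extends to a normal isomorphism of $W(L)''$ onto $W(TL)''$.
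\end{theorem}

Let us explain how this form follows from \cite{AY82}. There, two quasi-free states are shown to be quasi-equivalent if their covariances define the same topology and the positive operators $\tilde S_T,\tilde S$ representing their two-point functions on the completion of $L_\C$ have square roots differing by a Hilbert-Schmidt operator. The topologies agree by 1.\ and 2. By 2., $\tilde S_T-\tilde S$ is trace class, and the Powers-St\o rmer inequality $\|\tilde S_T^{1/2}-\tilde S^{1/2}\|_2^2\le\|\tilde S_T-\tilde S\|_1$ \cite{PS70} gives the other condition. Finally, the restriction of a Fock representation to a real subspace is a multiple of the GNS representation of the restricted state.

\begin{theorem}[Borchers \cite{Bo66,Bo96}]\label{borchers}
Let $U$ be a continuous unitary representation of $\R^4$ with spectrum in $\overline V_+$ which normalizes a von Neumann algebra $\mathcal M$. Then there is a continuous unitary representation with values in $\mathcal M$ and spectrum in $\overline V_+$ which induces the same automorphisms of $\mathcal M$.
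\end{theorem}

\begin{proof}[Proof of Theorem~\ref{criterion}]
\emph{Local normality.} Let $L=\mL(\mO)$. Condition 2.\ of Theorem~\ref{AY} follows from (\ref{poincare}). Inequality (\ref{poincare}) also holds for $\ii\psi$, $\psi\in L$, so $\|T\ii\psi\|\le C\|\psi\|$. Condition 1.\ now follows from
\begin{equation}\label{uncertainty}
\|\psi\|^2=\sigma(\psi,\ii\psi)=\sigma(T\psi,T\ii\psi)\le\|T\psi\|\,\|T\ii\psi\|.
\end{equation}
The resulting normal representations of the algebras $\A(\mO)$ are compatible and define $\pi_T$.

\emph{Irreducibility and absorption.} As $\mL$ is dense in $\dd$, the space $T\mL$ is dense in $\hh_T$. Hence $\pi_T$ is irreducible. If (\ref{absorb}) holds, it holds on all of $\dd$, and the Riesz theorem gives $\xi\in\hh_T$ with $\sigma(v,\psi)=\sigma(\xi,T\psi)$. Then $\pi_T\circ\alpha_v=\Ad W(\xi)\circ\pi_T$ on the Weyl operators, and by local normality on $\A$.

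\emph{Approximation by states of bounded energy.} Let $P_n$ be the spectral projection of $\mu$ on $[2^{-n},\infty)$, and put $T_n\psi:=TP_n\psi\oplus(1-P_n)\psi$ for $\psi\in\dd$. This map preserves $\sigma$, and
\[
\|T_n\psi\|^2=\|\psi\|^2+r_T(P_n\psi).
\]
Since $\mu^{-1/2}P_n$ is bounded, condition 2.\ of Theorem~\ref{AY} holds on $L=\dd$, and condition 1.\ follows as in (\ref{uncertainty}). Thus there are density matrices $\rho_n$ on $\mF$ such that
\begin{equation}\label{approx}
\tr(\rho_nW(\psi))=\e^{-\|T_n\psi\|^2/4}\ \longrightarrow\ \e^{-\|T\psi\|^2/4},\qquad\psi\in\dd .
\end{equation}
In the state $\rho_n$ the field $\Phi(\psi)$ is Gaussian with variance $\frac12\|T_n\psi\|^2$. From $2a^*(\psi)a(\psi)=\Phi(\psi)^2+\Phi(\ii\psi)^2-\|\psi\|^2$ we get
\[
\tr\big(\rho_n\,a^*(\psi)a(\psi)\big)=\tfrac14\big(r_T(P_n\psi)+r_T(\ii P_n\psi)\big).
\]
Choose an orthonormal basis $\{e_m\}$ of $\hh$ such that each $e_m$ is supported in a dyadic shell $2^{l}\le|k|<2^{l+1}$, $l\in\Z$. The Hamiltonian is the form sum $H=\sum_ma^*(\mu^{1/2}e_m)a(\mu^{1/2}e_m)$. The vectors $\mu^{1/2}e_m$, $\ii\mu^{1/2}e_m$ form a real orthonormal system for the norm $\|\mu^{-1/2}\cdot\|$, and each of them is fixed or annihilated by $P_n$. Consequently
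\begin{equation}\label{energy}
\tr(\rho_nH)\le\tfrac14\|r_T\|_1\qquad\text{for all }n.
\end{equation}

\emph{Positive energy.} The algebra $B(\mF)$ acts by left multiplication on the space of Hilbert-Schmidt operators on $\mF$. It therefore acts on the ultrapower $\mathcal K$ of this space along a free ultrafilter on $\mathbb N$. Let $\Xi\in\mathcal K$ be the class of $(\rho_n^{1/2})_n$, and let $U(x)$ be the translations of the vacuum representation. For $\psi\in\mL$ the density matrices $W(\psi)\rho_nW(\psi)^*$ have mean energy at most
\[
\big(\tr(\rho_nH)^{1/2}+2^{-1/2}\|\mu^{1/2}\psi\|\big)^2,
\]
which is bounded in $n$ by (\ref{energy}). Their energy-momentum distributions are probability measures on $\overline V_+$, and by this bound they form a tight family. By Prokhorov's theorem they converge weakly along the ultrafilter. Hence $x\mapsto\langle W(\psi)\Xi,U(x)W(\psi)\Xi\rangle$ is the Fourier transform of a measure on $\overline V_+$.

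Let $\mathcal K_0$ be the closed span of the vectors $U(x)W(\psi)\Xi$, $x\in\R^4$, $\psi\in\mL$. It is invariant under $U$ and $W(\mL)$. We have just shown that on $\mathcal K_0$ the group $U$ is continuous and has spectrum in $\overline V_+$. Apply Theorem~\ref{borchers} to the von Neumann algebra generated by $W(\mL)$ on $\mathcal K_0$. The new group leaves the closed span of $W(\mL)\Xi$ invariant. By (\ref{approx}), the Weyl operators act on this subspace as in $\pi_T$. So the translations are implemented in $\pi_T$ with spectrum in $\overline V_+$ on the Weyl operators, and by local normality on $\A$.
\end{proof}

\section{Twisted infravacuum maps}\label{sec-twist}

We begin with a single complex function $F\in C_c^\infty((0,2\pi);\C)$. For $\nu\in\R$ and $\theta\in[0,\frac12]$ let
\begin{equation}
c_\nu(F):=(2\pi)^{-1/2}\int_0^{2\pi}\e^{-\ii\nu\varphi}F(\varphi)\,d\varphi,\qquad
q_\theta(F):=\sum_{\nu\in\Z+\theta}|\nu|\,|c_\nu(F)|^2 .
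\end{equation}
For $\theta>0$ we define a real-linear map $\tau_\theta$ with values in $\ell^2(\Z+\theta)$ by
\begin{equation}
(\tau_\theta F)_\nu:=|\nu|^{1/2}c_\nu(F)\quad(\nu<0),\qquad
(\tau_\theta F)_\nu:=|\nu|^{1/2}\,\overline{c_\nu(F)}\quad(\nu>0).
\end{equation}
Clearly $\|\tau_\theta F\|^2=q_\theta(F)$. The Parseval identity for the orthonormal basis $(2\pi)^{-1/2}\e^{\ii\nu\varphi}$, $\nu\in\Z+\theta$, gives
\begin{equation}\label{sympl}
\im\langle\tau_\theta F_1,\tau_\theta F_2\rangle
=-\sum_\nu\nu\,\im\big(\overline{c_\nu(F_1)}c_\nu(F_2)\big)
=\re\int_0^{2\pi}\overline{F_1}\,\partial_\varphi F_2\,d\varphi .
\end{equation}
By Lemma~\ref{dense}, $\tau_\theta$ has dense range. Moreover, $\tau_{1/2}$ maps the real functions onto a dense subset of the complex subspace of even sequences.

The interval $(0,2\pi)$ is identified with the $u$-axis by
\begin{equation}\label{cayley}
\varphi=\pi+2\arctan\frac{u-a}{b},\qquad\frac{d\varphi}{du}=\frac2b\sin^2\frac\varphi2,\qquad a\in\R,\ b>0 .
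\end{equation}
Under this substitution $q_0$ becomes the vacuum form in (\ref{profile}). Indeed, computing the double integrals by Fourier transformation,
\begin{equation}\label{moebius}
\begin{aligned}
2\pi\int|p||\hat F(p)|^2dp&=\iint\frac{|F(u)-F(u')|^2}{(u-u')^2}\,du\,du'\\
&=\iint\frac{|F(\varphi)-F(\varphi')|^2}{4\sin^2((\varphi-\varphi')/2)}\,d\varphi\,d\varphi'=2\pi q_0(F).
\end{aligned}
\end{equation}
The next lemma compares $q_\theta$ with $q_0$. We write $\delta(\theta):=\theta\log(1/\theta)$.

\begin{lemma}\label{key}
Let $0<\theta\le\frac12$ and $r_\theta:=q_\theta-q_0$.
\begin{enumerate}
\item[(i)] With respect to the norm $(\int|F|^2du)^{1/2}$ the form $r_\theta$ is trace class, and $\|r_\theta\|_1\le C\delta(\theta)/b$ with a universal constant $C$.
\item[(ii)] Let $I=(\beta,2\pi)$ or $I=(0,2\pi-\beta)$, where $\beta\ge\beta_0>0$. On $C_c^\infty(I;\C)$ we have $q_0\le C'q_\theta$, and $\|r_\theta\|_1\le C'|I|\delta(\theta)$ with respect to the norm $q_0^{1/2}$. The constant $C'$ depends only on $\beta_0$.
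\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{poisson},
\begin{equation}\label{laplace}
r_\theta(F)=\re\int_0^\infty\gamma_\theta(t)\,\overline{\lambda_t^+(F)}\,\lambda_t^-(F)\,dt,\qquad
\int_0^\infty\frac{|\gamma_\theta(t)|}{(1+t)^3}\,dt\le C\delta(\theta),
\end{equation}
where $\lambda_t^+(F):=\int\e^{-t(2\pi-\varphi)}F\,d\varphi$ and $\lambda_t^-(F):=\int\e^{-t\varphi}F\,d\varphi$. So for any Hilbert norm on the functions $F$,
\begin{equation}\label{tracebound}
\|r_\theta\|_1\le2\int_0^\infty|\gamma_\theta(t)|\,\|\lambda_t^+\|\,\|\lambda_t^-\|\,dt .
\end{equation}
On $L^2(du)$ we have, by (\ref{cayley}),
\[
\|\lambda_t^\pm\|^2=\frac2b\int_0^{2\pi}\e^{-2t\varphi}\sin^2\frac\varphi2\,d\varphi\le\frac{C}{b(1+t)^3}.
\]
This proves (i).

On $L^2(I,d\varphi)$ we have $\|\lambda_t^+\|\|\lambda_t^-\|\le|I|\e^{-\beta_0t}$. Hence the trace norm of $r_\theta$ on this space is at most $C'|I|\delta(\theta)$. Now let $\vartheta\in[0,\frac12]$ and let $F$ be supported in $I$. The Cauchy-Schwarz inequality gives $|c_\vartheta(F)|^2\le(1-\frac{\beta_0}{2\pi})\|F\|^2_{L^2(I)}$, and all other $\nu\in\Z+\vartheta$ satisfy $|\nu|\ge\frac12$. By the Parseval identity,
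\[
\|F\|_{L^2(I)}^2\le\frac{4\pi}{\beta_0}\,q_\vartheta(F).
\]
Taking $\vartheta=0$ gives the trace bound in (ii). Taking $\vartheta=\theta$ gives $q_0(F)\le q_\theta(F)+C'\|F\|^2_{L^2(I)}\le C'q_\theta(F)$, after enlarging $C'$.
\end{proof}

\begin{definition}\label{twisted}
The \textbf{twisted maps} $T^{\rm I}$ and $T^{\rm II}$ are defined as follows.
\begin{itemize}
\item We decompose $\kk=\bigoplus_j\kk_j$ into blocks spanned by basis vectors $Y$, and denote by $\ell_j$ the largest degree occurring in $\kk_j$. Each block is assigned parameters $\theta_j,a_j,b_j$.
\item For $T^{\rm I}$ the blocks are two-dimensional and are identified with $\C$. (This auxiliary complex structure is unrelated to that of $\hh$.) For the scalar field we list the $Y$ by increasing degree and form consecutive pairs. For the electromagnetic field we use the pairs $(Y,\hat k\times Y)$ with $Y$ of gradient type. We set
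\[
\theta_j:=\tfrac12(\ell_j+1)^{-3},\qquad a_j:=0,\qquad b_j:=1 .
\]
\item For $T^{\rm II}$ the blocks are one-dimensional and are identified with $\R\subset\C$. We set
\[
\theta_j:=\tfrac12,\qquad a_j:=-(\ell_j+1)^6,\qquad b_j:=(\ell_j+1)^3 .
\]
\item Let $\varphi_j(u)$ be given by (\ref{cayley}) with $(a,b)=(a_j,b_j)$. If the profile of $\psi$ is smooth, compactly supported and has finitely many non-zero components $F_j$, we put
\begin{equation}\label{Tdef}
T\psi:=\bigoplus_j\tau_{\theta_j}(F_j\circ\varphi_j^{-1}).
\end{equation}
The target space is $\bigoplus_j\ell^2(\Z+\theta_j)$ for $T=T^{\rm I}$, and the corresponding sum of spaces of even sequences for $T=T^{\rm II}$.
\end{itemize}
\end{definition}

\begin{proposition}\label{twistprop}
The maps $T^{\rm I}$ and $T^{\rm II}$ extend to finite energy maps, and both representations $\pi_T$ have the infravacuum property w.r.t.\ $S_\BN$. The representation $\pi_{T^{\rm I}}$ is normal on all future and all past lightcones. The representation $\pi_{T^{\rm II}}$ is normal on all future lightcones.
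\end{proposition}

\begin{proof}
\emph{Finite energy.} The map $T$ is densely defined in $\dd$ and has dense range. It preserves $\sigma$ by (\ref{profile}) and (\ref{sympl}), since $\int\overline{F_1}\,dF_2$ does not depend on the parametrization. By (\ref{moebius}),
\begin{equation}\label{sum}
\|\psi\|^2=\sum_jq_0(F_j\circ\varphi_j^{-1}),\qquad r_T(\psi)=\sum_jr_{\theta_j}(F_j\circ\varphi_j^{-1}).
\end{equation}
At most $2(2\ell+1)$ blocks have $\ell_j=\ell$. So Lemma~\ref{key}(i) gives, for both maps,
\[
\|r_T\|_1\le C\sum_j\frac{\delta(\theta_j)}{b_j}\le C\sum_{\ell\ge0}\frac{(2\ell+1)\log(\ell+2)}{(\ell+1)^3}<\infty .
\]
Thus $T$ extends to a finite energy map. By continuity, (\ref{Tdef}) and (\ref{sum}) hold for all profiles in $C_c^\infty(\R;\kk)$.

\emph{Lightcone normality.} Let $V$ be a future lightcone. By (\ref{radon}), the profiles of $\mL(V)$ are supported in a fixed half-line $(u_0,\infty)$. Hence $F_j\circ\varphi_j^{-1}$ is supported in $I_j:=(\varphi_j(u_0),2\pi)$. For both maps $(u_0-a_j)/b_j\ge-|u_0|$, so $\beta_0:=\inf_j\varphi_j(u_0)>0$. By Lemma~\ref{key}(ii) and (\ref{sum}), we have $\|\psi\|^2\le C'\|T\psi\|^2$ on $\mL(V)$, and the trace norm of $r_T$ on $(\mL(V),\|\cdot\|)$ is at most
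\[
C'\sum_j|I_j|\,\delta(\theta_j).
\]
For $T^{\rm I}$ this is finite because $\sum_j\delta(\theta_j)<\infty$. For $T^{\rm II}$ it is finite because $(u_0-a_j)/b_j\ge(\ell_j+1)^3-|u_0|$, which gives $|I_j|=O((\ell_j+1)^{-3})$. Theorem~\ref{AY} yields a normal representation of $\A(V)=W(\mL(V))''$. It agrees with $\pi_T$ on the Weyl operators, and hence on each $\A(\mO)$, $\mO\subset V$.

For $T^{\rm I}$ and a past lightcone the argument is the same, with all $I_j$ equal to a fixed interval $(0,\varphi_j(u_0))$.

\emph{Infravacuum property.} Let $v=v_{\ii f}+w$ with $f\in\kk$ smooth and $w\in\dd$. Choose a real $h\in C_c^\infty(\R)$ with $\int h=1$ and put
\[
v':=\ii\sqrt{2\pi}\,\mu^{-3/2}\hat h(\mu)f .
\]
Since $\sqrt{2\pi}\,\hat h(p)=1+O(p)$, we have $v-v'\in\dd$. Therefore
\[
|\sigma(v-v',\psi)|=|\sigma(T(v-v'),T\psi)|\le\|T(v-v')\|\,\|T\psi\|.
\]
It remains to estimate, for $\psi$ as in (\ref{Tdef}),
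\[
\sigma(v',\psi)=-2\sqrt\pi\,\re\int_0^\infty\overline{\hat h(p)}\,\langle f,\hat F(p)\rangle\,dp=-\sqrt\pi\int h(u)\,(f,F(u))\,du .
\]
This is where the twist enters. All $\nu\in\Z+\theta_j$ satisfy $|\nu|\ge\theta_j$, so
\[
\int|F_j|^2\varphi_j'\,du\le\theta_j^{-1}q_{\theta_j}(F_j\circ\varphi_j^{-1}).
\]
Let $f_j$ be the component of $f$ in $\kk_j$. Applying the Cauchy-Schwarz inequality in $u$ and then in $j$,
\[
|\sigma(v',\psi)|^2\le\pi\Big(\sum_j\frac{|f_j|^2}{\theta_j}\int h(u)^2\,\frac{b_j^2+(u-a_j)^2}{2b_j}\,du\Big)\|T\psi\|^2 .
\]
The coefficient of $|f_j|^2$ grows polynomially in $\ell_j$, so the series converges. Thus (\ref{absorb}) holds and Theorem~\ref{criterion} applies.
\end{proof}

\begin{remark}\label{rotations}
Rotations act on the harmonics of a given degree by real orthogonal matrices, and they commute with $Y\mapsto\hat k\times Y$. The parameters of Definition~\ref{twisted} depend only on $\ell_j$. Hence $\|T\psi\|$ is rotation invariant for $T^{\rm II}$, and for $T^{\rm I}$ in the electromagnetic case. The same then holds for the state induced in $\pi_T$ by the Fock vacuum over $\hh_T$. For the scalar field we do not know whether rotation invariance can be combined with normality on both families of lightcones.
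\end{remark}

\section{The remaining clouds}\label{sec-rest}

We first show that $S_\BN$ cannot be enlarged within $S$ if lightcone normality is required. For coherent representations of the electromagnetic field the following argument appears in \cite[Section 3]{CD20}.

\begin{proposition}\label{nogo}
Let $\pi$ be a representation of $\A$ which is normal on some lightcone and absorbs $\alpha_v$, $v\in\mV$. Then $v\in\mV_\BN$.
\end{proposition}

\begin{proof}
Let the lightcone $V$ be a translate of $V_\pm$. Let $v=v_f+w$ and suppose that $\re f\neq0$. For $g$ supported in $V_\pm$, with $g_{\rm b}=0$ in the electromagnetic case, formula (\ref{radon}) gives
\[
J(g):=\int(\re f,F_g(u))\,\frac{du}u=c_0\int g(t,x)\cdot\Big(\int_{S^2}\frac{\re f(\hat k)}{(t-\hat k\cdot x)^{m}}\,d\hat k\Big)\,dt\,dx .
\]
Here $m=1$ for the scalar field, while $m=2$ and $g$ stands for $g_{\rm e}$ for the electromagnetic field. Suppose the inner integral vanished on $V_\pm$. Expanding it in $x$ at $t=\pm1$, we would find that the components of $\re f$ are orthogonal to all functions $(\hat k\cdot x)^n$. These span the polynomials on $S^2$, so $\re f$ would vanish. We can therefore choose $g$ with $J(g)=\pi^{3/2}$.

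Let $\psi^\lambda(k):=\lambda^{3/2}\psi_g(\lambda k)$. This is the wave function of a multiple of $g(\cdot/\lambda)$, so it lies in $\mL(V)$ for large $\lambda$. As $\lambda\to\infty$, it has constant norm and tends weakly to zero. Hence $W(\psi^\lambda)$ tends $\sigma$-weakly to the scalar $z:=\e^{-\|\psi_g\|^2/4}\neq0$. By normality, $\pi(W(\psi^\lambda))\to z$ as well. Since $\pi\circ\alpha_v\simeq\pi$, also $\pi(\alpha_v(W(\psi^\lambda)))\to z$, and so $\e^{-\ii\sigma(v,\psi^\lambda)}\to1$.

On the other hand, $\sigma(w,\psi^\lambda)\to0$. As $F_g$ vanishes near $u=0$, we have $\int_0^\infty\hat F_g\,dp=\ii(2\pi)^{-1/2}\int F_g(u)u^{-1}du$. Therefore
\[
\sigma(v_f,\psi^\lambda)=\sqrt2\,\im\int_0^{\lambda\kappa}\langle f,\hat F_g(p)\rangle\,dp\ \longrightarrow\ \pi^{-1/2}J(g)=\pi .
\]
This gives $\e^{-\ii\sigma(v,\psi^\lambda)}\to-1$, a contradiction.
\end{proof}

If only local normality is required, the whole group $S$ can be absorbed. The KPR squeezing does not suffice for this, since it shrinks $v_f$ at the price of stretching $\ii v_f$. We first move these two vectors into different modes and squeeze afterwards.

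\begin{definition}\label{sheared}
The map $T^{\rm III}$ is defined as follows.
\begin{itemize}
\item For a basis vector $Y$ of degree $\ell$ and $n\ge1$, let $\chi_{n,\ell}$ be the characteristic function of $[2^{-n-\ell}\kappa,2^{1-n-\ell}\kappa)$. We introduce the real orthonormal vectors
\[
s_{n,Y}:=(\log2)^{-1/2}\mu^{-3/2}\chi_{n,\ell}(\mu)Y,\qquad
d_{n,Y}:=\operatorname{sgn}(\mu-2^{1/2-n-\ell}\kappa)\,s_{n,Y}.
\]
\item Omitting the index $Y$, we define matrices $N,M,\Lambda$ by
\[
\begin{aligned}
Ns_n&=d_n,& Ms_n&=0,&\Lambda s_n&=ns_n,\\
Nd_n&=0,& Md_n&=n(s_{n+1}-s_n),&\Lambda d_n&=n^{-1}d_n .
\end{aligned}
\]
\item With $t$ denoting the transpose, we set
\[
T_1:=\Lambda(1+M)(1+N),\qquad T_2:=\Lambda^{-1}(1-M^t)(1-N^t).
\]
On the orthogonal complement of all $s_{n,Y},d_{n,Y}$ both maps act as the identity.
\item Let $\dd_0\subset\dd$ be the dense subspace of vectors which vanish near $k=0$ and have finitely many angular components. For $\psi\in\dd_0$, with real and imaginary parts $\psi_1,\psi_2$ in momentum space, we put $T^{\rm III}\psi:=T_1\psi_1+\ii T_2\psi_2$.
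\end{itemize}
\end{definition}

\begin{proposition}\label{shearprop}
The map $T=T^{\rm III}$ extends to a finite energy map which commutes with rotations, and $\pi_T$ has the infravacuum property w.r.t.\ $S$.
\end{proposition}

\begin{proof}
A vector in $\dd_0$ has only finitely many non-zero coefficients along the $s_{n,Y},d_{n,Y}$. Since $N^2=M^2=0$, the matrices $T_1,T_2$ are invertible on finite sequences, and $T_1^tT_2=T_2^tT_1=1$. So $T$ is a bijection of $\dd_0$ which preserves $\sigma$. It commutes with rotations because its radial part depends only on $\ell$.

The entries of $T_i^tT_i-1$, $i=1,2$, between modes with indices $n,n'$ vanish for $|n-n'|>2$ and are $O(n^4)$. For $e=s_{n,Y}$ or $e=d_{n,Y}$ we have
\[
|(e,\psi_i)|\le\|\mu^{1/2}e\|\,\|\mu^{-1/2}\psi\|,\qquad\|\mu^{1/2}e\|^2\le2^{1-n-\ell}\kappa .
\]
Hence $\|r_T\|_1\le C\sum_{\ell}(2\ell+1)2^{-\ell}\sum_nn^42^{-n}<\infty$, and $T$ has finite energy.

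Being band matrices, $T_1$ and $T_2$ also act on the formal sums $\mathbf s:=\sum_ns_n$ and $\mathbf d:=\sum_nd_n$. Comparing coefficients, we find
\[
N\mathbf s=\mathbf d,\qquad M\mathbf s=0,\qquad M\mathbf d=-\mathbf s,\qquad N^t\mathbf s=M^t\mathbf s=0 .
\]
Consequently
\[
T_1\mathbf s=\Lambda\mathbf d=\sum_nn^{-1}d_n,\qquad T_2\mathbf s=\Lambda^{-1}\mathbf s=\sum_nn^{-1}s_n,
\]
and both sums are square-summable. Now let $f=\sum_Yf_YY$ be smooth. We have
\[
v_f=\sum_Yf_Y\big(y_Y+\sqrt{\log2}\;\mathbf s_Y\big),
\]
where $y_Y$ is the restriction of $\mu^{-3/2}Y$ to $2^{-\ell}\kappa\le|k|\le\kappa$. The vector $y_Y$ is orthogonal to all the modes, and $\|y_Y\|^2=\ell\log2$. Put
\[
\xi:=\sum_Y\Big(f_Yy_Y+\sqrt{\log2}\,\big(\re f_Y\,T_1\mathbf s_Y+\ii\im f_Y\,T_2\mathbf s_Y\big)\Big).
\]
Then $\|\xi\|^2\le C\sum_Y(\ell+1)|f_Y|^2<\infty$. From $T_1^tT_2=T_2^tT_1=1$ we obtain $\sigma(v_f,\psi)=\sigma(\xi,T\psi)$ for $\psi\in\dd_0$, all sums involved being finite. Together with $\sigma(w,\psi)=\sigma(Tw,T\psi)$ for $w\in\dd$, this gives (\ref{absorb}) for every $v\in\mV$.
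\end{proof}

We can now state our results in their final form.

\begin{theorem}\label{main}
Let $\A$ be the algebra of the massless scalar free field or of the free electromagnetic field.
\begin{enumerate}
\item[(a)] The representation $\pi_{T^{\rm I}}$ is irreducible, has positive energy and has the infravacuum property w.r.t.\ $S_\BN$. It is normal on every future and every past lightcone $V$, and its extension to $\A(V)$ is unitarily equivalent to the vacuum representation of $\A(V)$. The representation $\pi_{T^{\rm II}}$ has the same properties with future lightcones only, and it is induced by a rotation invariant state. In the electromagnetic case so is $\pi_{T^{\rm I}}$.
\item[(b)] An automorphism $s\in S$ is absorbed by some representation which is normal on a lightcone if and only if $s\in S_\BN$. In particular, no infravacuum w.r.t.\ the group of \cite{BD21} is normal on any lightcone.
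\item[(c)] The representation $\pi_{T^{\rm III}}$ is irreducible, locally normal, has positive energy, is induced by a rotation invariant state and has the infravacuum property w.r.t.\ the whole group $S$.
\end{enumerate}
Each of these three representations is unitarily equivalent to $\pi_\id\circ\alpha$ for an automorphism $\alpha$ of $\A$. In case (a) $\alpha\in N_G(R,S_\BN)$, and in case (c) $\alpha\in N_G(R,S)$.
\end{theorem}

\begin{proof}
Everything except the unitary equivalence in (a) follows from Theorems~\ref{takesaki} and \ref{criterion}, Propositions~\ref{twistprop}, \ref{nogo} and \ref{shearprop}, and Remark~\ref{rotations}.

By Theorem~\ref{AY}, the extension of $\pi_T$ to $\A(V)$ is a normal isomorphism onto its image. The profiles of $\mL(V)$ are supported in a half-line. Choose $\psi,\psi'\in\dd$ with $\sigma(\psi,\psi')\neq0$ whose profiles are smooth and compactly supported in the complementary half-line. By (\ref{profile}), they are symplectically orthogonal to $\mL(V)$. The Weyl operators over their real span generate a factor of type ${\rm I}_\infty$ in the commutant of $\A(V)$. In the same way $T\psi,T\psi'$ give such a factor in the commutant of the image. Both commutants are thus properly infinite and both Hilbert spaces are separable. An isomorphism is then spatial \cite[Section V.3]{Ta}.
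\end{proof}

Since (\ref{BN}) belongs to $\mV_\BN$, the Bloch-Nordsieck $S$-matrix exists for all initial and final velocities in the lightcone normal representations of part (a). The incompatibility found in \cite{BD24} is therefore a feature of the family of states studied there and not a general obstruction.

\appendix
\section{Technical lemmas}

\begin{lemma}\label{basic}
The space $\mL$ is dense in $\dd$, and (\ref{poincare}) holds for every bounded $\mO$.
\end{lemma}

\begin{proof}
Let $\eta\in\dd$ satisfy $\re\langle\eta,(1+\mu^{-1})\psi_g\rangle=0$ for all $g$. In the electromagnetic case we take $g_{\rm b}=0$. Then $\re\int z\cdot\tilde g\,dk=0$, where
\[
z:=(1+\mu^{-1})\mu^{-1/2}\bar\eta,\qquad\text{respectively}\qquad z:=-\ii(1+\mu^{-1})\mu^{1/2}\bar\eta .
\]
The function $z$ is locally integrable and tempered, because $\eta$ and $\mu^{-1/2}\eta$ are square-integrable and $|k|^{-1}$ is locally square-integrable on $\R^3$. Consider the measure $z\,dk$ on the forward mass cone and its complex conjugate reflected to the backward cone. Our condition says that the Fourier transform of their sum vanishes. The two measures are mutually singular, so $z=0$ and $\eta=0$.

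By (\ref{radon}), the profiles of $\mL(\mO)$ are supported in a fixed interval of some length $D$. Thus $\|\hat F(p)\|^2\le D\|F\|_2^2/(2\pi)$, and the region $|p|<\pi/(2D)$ contributes at most one half of $\|F\|_2^2$. By (\ref{profile}), $\|F\|_2^2\le(4D/\pi)\|\psi\|^2$.
\end{proof}

\begin{lemma}\label{dense}
For $0<\theta\le\frac12$ the range of $\tau_\theta$ is dense in $\ell^2(\Z+\theta)$. The image of the real functions under $\tau_{1/2}$ is dense in the space of even sequences.
\end{lemma}

\begin{proof}
Suppose that $\sum_\nu|\nu||z_\nu|^2<\infty$ and $\re\sum_\nu|\nu|\bar z_\nu c_\nu(F)=0$ for all $F\in C_c^\infty((0,2\pi);\C)$. Replacing $F$ by $\ii F$, we may drop the real part. Then the periodic distribution $\sum_n|n+\theta|z_{n+\theta}\e^{\ii n\varphi}$ is supported in $2\pi\Z$. Its Fourier coefficients are therefore given by a polynomial $P(n)$. Since $\sum_n|P(n)|^2/|n+\theta|<\infty$, we have $P=0$. This proves the first claim.

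For $\theta=\frac12$ we have $(\tau_{1/2}\bar F)_\nu=(\tau_{1/2}F)_{-\nu}$. Thus $\tau_{1/2}\re F$ is the even part of $\tau_{1/2}F$, and the second claim follows from the first.
\end{proof}

\begin{lemma}\label{poisson}
Relations (\ref{laplace}) hold for $0<\theta\le\frac12$ with
\[
\gamma_\theta(t):=\frac{2t}\pi\,\frac{1-\zeta}{(1-y)(1-\zeta y)},\qquad\zeta:=\e^{2\pi\ii\theta},\quad y:=\e^{-2\pi t}.
\]
\end{lemma}

\begin{proof}
Let $F\in C_c^\infty((0,2\pi);\C)$. The function $\nu\mapsto|\nu||c_\nu(F)|^2$ is real, continuous and rapidly decreasing. The Fourier transform of $|\nu|$ equals $-2/x^2$ away from $x=0$. So for integers $m\neq0$
\[
A_m:=\int|\nu||c_\nu(F)|^2\e^{-2\pi\ii m\nu}d\nu=-\frac1\pi\iint\frac{\overline{F(\varphi)}F(\varphi')}{(2\pi m-\varphi+\varphi')^2}\,d\varphi\,d\varphi' ,
\]
and the denominator does not vanish on the support of the integrand. As $A_m=O(m^{-2})$, the Poisson summation formula applies and gives $q_\theta(F)=\sum_{m\in\Z}\zeta^mA_m$. Using $A_{-m}=\overline{A_m}$, we obtain
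\[
r_\theta(F)=\frac2\pi\re\sum_{m\ge1}(1-\zeta^m)\iint\frac{\overline{F(\varphi)}F(\varphi')}{(2\pi m-\varphi+\varphi')^2}\,d\varphi\,d\varphi' .
\]
We insert
\[
\frac1{(2\pi m-\varphi+\varphi')^2}=\int_0^\infty t\,y^{m-1}\e^{-t(2\pi-\varphi)}\e^{-t\varphi'}dt .
\]
All sums and integrals converge absolutely, and
\[
\sum_{m\ge1}(1-\zeta^m)y^{m-1}=\frac{1-\zeta}{(1-y)(1-\zeta y)}.
\]
This gives the first relation in (\ref{laplace}).

To prove the second, we note that $|1-\zeta y|\ge1-y\ge t/(1+t)$. Moreover, $|1-\zeta|\le|1-\zeta y|+(1-y)\le2|1-\zeta y|$ and $|1-\zeta|\le2\pi\theta$. Hence
\[
|\gamma_\theta(t)|\le4(1+t)\min\{1,\theta(1+t)/t\},
\]
and therefore
\[
\int_0^\infty\frac{|\gamma_\theta(t)|}{(1+t)^3}\,dt\le4\theta+4\theta\int_\theta^\infty\frac{dt}{t(1+t)}=4\theta\big(1+\log(1+\theta^{-1})\big)\le C\delta(\theta).\qedhere
\]
\end{proof}

\end{document}
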